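\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\E{{\mathbf E}}
\def\P{{\mathbf P}}
\def\R{{\mathbb R}}
\def\I{{\mathbb I}}
\def\D{{\mathcal D}}
\def\G{{\mathcal G}}
\def\N{{\mathcal N}}
\def\Ex{{\mathcal E}}
\DeclareMathOperator{\conv}{conv}

\title{Minimax optimality of AdaBoost and the gradient boosting tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
AdaBoost and the gradient boosting tree (GBT) are known to be consistent when stopped early. Optimal rates over multivariate smoothness classes, however, have been obtained only after adding a penalty, refitting earlier terms, or replacing trees by linear smoothers. We show that the algorithms attain such rates without these changes. The original AdaBoost with oblique stumps attains the minimax rate $n^{-2s/(2s+p)}$, with no logarithmic factor, for every distribution of the $p$ predictors and every log-odds function of H\"older smoothness $s<(p+1)/6$. With best-fitting axis-aligned trees it attains the rate up to logarithms for $s<p/3$, and shrinkage extends this range to $s<p/2$. GBT satisfies corresponding bounds for best-fitting oblique trees of every fixed size. Stopping on a validation sample makes both methods adaptive. We also close, up to logarithms, the gap between the upper and lower bounds of Zhan, Liu and Xia for refitted boosting, and show that boosting can converge polynomially faster than any single oblique tree.
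\end{abstract}

\section{Introduction}

AdaBoost \cite{FS} and the gradient boosting tree \cite[GBT]{Fr} build a predictor by adding small trees one at a time. Earlier trees are never revised and no penalty is imposed, so the number of iterations alone protects against overfitting. A basic question is whether so simple a scheme uses the data as efficiently as the best possible estimator.

Zhan, Liu and Xia \cite{ZLX} approached this question with the oblique decision tree (ODT), which splits on linear combinations of the predictors. Their estimator, ODBT, differs from GBT in that all coefficients are refitted after every step. For absolutely summable combinations of half-space indicators they proved the upper bound $\ln^4n/\sqrt n$ and the lower bound $n^{-(p+1)/(2p+1)}$. They also suggested that boosting is more efficient than a single ODT. Our main aim is to obtain optimal rates without refitting.

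\subsection{A review of studies on convergence rates of boosting}

Breiman \cite{Br} studied the population version of AdaBoost with trees of $p+1$ leaves. Consistency under early stopping was established by Jiang \cite{Ji}, by Zhang and Yu \cite{ZY} for restricted step sizes, and by Bartlett and Traskin \cite{BT} for the original algorithm. These analyses do not give minimax rates. Mukherjee, Rudin and Schapire \cite{MRS} bounded the speed at which AdaBoost lowers its training loss.

Sharp statistical rates are available for related procedures. One group of results replaces trees by spline or kernel smoothers \cite{BY,WYW}. A second adds an $\ell^1$ penalty or constraint \cite{BLV,Ba,KG}. Ki and Guntuboyina \cite{KG} stress that this leaves open the behaviour of the boosting algorithm itself. A third refits or rescales earlier terms \cite{BCDD,ZLX}. In linear models, Su, Li and Liu \cite{SLL} obtain an optimal rate on the premise that the $\ell^1$ norm of the iterate stays comparable to that of the target. Outside boosting, minimax rates are known for globally optimal single trees \cite{XGT}, and for forests under an assumption on the gain of the splits \cite{VW}.

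There is a real obstacle behind these modifications. For squared loss, boosting is the pure greedy algorithm. Klusowski and Siegel \cite{KS} showed that its squared error on the convex hull of a dictionary can decay as slowly as about $k^{-0.37}$ in $k$ steps, whereas refitting gives $k^{-1}$. On the other hand, Livshits \cite{Li} found that without noise the pure greedy algorithm loses nothing on certain larger interpolation classes. We show that this second phenomenon survives noise and the exponential loss, and that it covers H\"older classes once the dimension is moderately large.

\subsection{Our contributions}

\begin{itemize}
\item We prove a bias--variance bound for every iterate of AdaBoost and GBT, for any fixed learning rate in $(0,1]$. The size of the coefficients is bounded in the proof and is not assumed.
\item We deduce the minimax rate over H\"older classes in an explicit range of smoothness that grows linearly with $p$. To our knowledge, these are the first such results for either algorithm with trees as base learners. The rate is attained adaptively, and it improves under low-dimensional structure.
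\item We show that ODBT with stumps attains the lower bound of \cite{ZLX} up to logarithms, and that GBT can be polynomially faster than every single ODT.
\end{itemize}

Two limitations should be stated. Above the given range of smoothness we obtain rates with dimension-free exponents, but not minimax rates. Also, as in \cite{BT,KS}, each step uses the best tree of the given size. For two leaves and squared loss this is exactly the greedy ODT split. Larger trees grown top-down are covered only to the extent described in Remark \ref{rem:greedy}.

\subsection{Organization of this paper}

Section 2 gives the notation and the algorithms. Section 3 states the main theorem and reduces it to two conditions on the base learners, which Section 4 verifies for trees. Section 5 treats ODBT and the single tree.

\section{Preliminaries}

\subsection{Notations}

Let $(X_i,Y_i)$, $1\le i\le n$, $n\ge3$, be independent copies of $(X,Y)$, where $X\in[0,1]^p$ has law $\mu$ and $p\ge2$. Put $m(x)=\E(Y|X=x)$ and fix $M\ge1$. We consider two problems, each with a target $f^*$ satisfying $|f^*|\le M$.
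\begin{itemize}
\item \emph{Classification.} Here $Y\in\{-1,1\}$ and $f^*(x)=\frac12\ln\{\P(Y=1|x)/\P(Y=-1|x)\}$, so that $m=\tanh f^*$. The training loss is $L(f)=n^{-1}\sum_ie^{-Y_if(X_i)}$.
\item \emph{Regression.} Here $f^*=m$ and $\E(e^{(Y-m(X))^2/M^2}|X)\le2$. The training loss is $L(f)=n^{-1}\sum_i(Y_i-f(X_i))^2$.
\end{itemize}
Write $\Ex(f)=L(f)-L(f^*)$, and let $L'(f)[g]$ be the derivative of $L$ at $f$ in the direction $g$.

The norm of $L^2(\mu)$ is $\|\cdot\|$. The empirical measure, inner product and norm are $\mu_n$, $\langle\cdot,\cdot\rangle_n$ and $\|\cdot\|_n$. The proofs also use independent copies $X_{n+1},\dots,X_{2n}$ of $X$, and $\mu_{2n}$ and $\|\cdot\|_{2n}$ refer to all $2n$ points. We write $\N(\epsilon,\mathcal F)$ for the covering number of $\mathcal F$ in $\|\cdot\|_{2n}$, and $\conv\G$ for the convex hull of $\G\cup(-\G)$.

The H\"older ball $\Sigma(s,M)$ consists of the functions whose derivatives of order at most $\lceil s\rceil-1$ are bounded by $M$, those of the highest order being H\"older with exponent $s-\lceil s\rceil+1$ and constant $M$. Positive constants $c,C$ may change from line to line. They depend only on fixed parameters such as $p,s,M$, the tree size and the learning rate. We write $a\lesssim b$ for $a\le C(\ln n)^Cb$.

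\subsection{Boosting algorithms}

Fix $J\ge2$ and a learning rate $\nu\in(0,1]$. A \emph{tree} is a function that is constant on the leaves of a recursive binary partition with at most $J$ leaves. The cuts are arbitrary hyperplanes for oblique trees and coordinate hyperplanes for axis-aligned trees. A tree with $J=2$ is a \emph{stump}. Both algorithms start from $f_0=0$ and break ties by any measurable rule.

\medskip\noindent\textbf{AdaBoost.} Give observation $i$ a weight proportional to $e^{-Y_if_j(X_i)}$. Let $g_j$ be a $\{-1,1\}$-valued tree with the least weighted error $\mathrm{err}_j$, and set
$$f_{j+1}=f_j+\alpha_jg_j,\qquad \alpha_j=\frac\nu2\ln\frac{1-\mathrm{err}_j}{\mathrm{err}_j}.$$
If $\mathrm{err}_j=0$, any convention may be used. The estimator after $k$ steps is $\hat m_k=\tanh f_k$. The original algorithm has $\nu=1$.

\medskip\noindent\textbf{GBT.} Let $h_j$ be a tree minimizing $\|Y-f_j-h\|_n$, with an observation in every leaf, and set $f_{j+1}=f_j+\nu h_j$. The estimator $\hat m_k$ is $f_k$ truncated to $[-M,M]$.

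\medskip
The algorithms have a common form. For AdaBoost, let the dictionary $\D$ consist of the $\{-1,1\}$-valued trees. For GBT, let it consist of the trees with no empty leaf and $\|g\|_n=1$, and write $\nu h_j=\alpha_jg_j$ with $g_j\in\D$ and $\alpha_j=\nu\|h_j\|_n$. In both cases $f_{j+1}=f_j+\alpha_jg_j$, and $g_j$ attains
$$\rho_j:=\max_{g\in\D}\{-L'(f_j)[g]\}.$$
Let $\|h\|_\D$ be the least value of $\sum|c_i|$ among the combinations $\sum c_ig^{(i)}$ of elements of $\D$ that agree with $h$ at $X_1,\dots,X_n$. Since $\D=-\D$,
\begin{equation}\label{eq:dual}
|L'(f_j)[h]|\le\rho_j\|h\|_\D.
\end{equation}

\section{Minimax rates of AdaBoost and GBT}

The proof combines three facts. First, a H\"older function is well approximated by combinations of trees with a moderate $\ell^1$ norm. Second, the loss is close to quadratic in a one-sided sense, which forces the training loss to fall at a definite speed as the $\ell^1$ length of the boosting path grows. Third, a short path cannot fit much noise. The training loss therefore cannot fall far below $L(f^*)$, and this in turn keeps the path short.

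We treat five cases, each with an index $\sigma$.
\begin{center}
\begin{tabular}{clllc}
\toprule
Case&Algorithm&Trees&Law of $X$&$\sigma$\\
\midrule
(a)&AdaBoost&oblique, $J=2$&arbitrary&$(p+1)/2$\\
(b)&AdaBoost&oblique, $J\ge3$&arbitrary&$(p+1)/2$\\
(c)&AdaBoost&axis-aligned, $J\ge p+1$&arbitrary&$p$\\
(d)&GBT&oblique, $J=2$&density in $[1/M,M]$&$(p+1)/2$\\
(e)&GBT&oblique, $J\ge3$, or&arbitrary&$p/2$\\
&&axis-aligned, $J\ge2p+1$&&\\
\bottomrule
\end{tabular}
\end{center}

\begin{theorem}[Minimax rate of boosting]\label{thm:main}
Suppose that $f^*\in\Sigma(s,M)$ and
\begin{equation}\label{eq:range}
0<s<\frac{2-\nu}{4-\nu}\,\sigma.
\end{equation}
Then, for all $k\ge1$,
$$\E\|\hat m_k-m\|^2\le C\Big(k^{-s/\sigma}+A_n\frac{k^{p/(2\sigma)}}{n}\Big),$$
where $A_n=1$ in case (a) and $A_n=(\ln n)^C$ in the other cases. In particular, $k\asymp n^{2\sigma/(2s+p)}$ gives
\begin{equation}\label{eq:rate}
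\E\|\hat m_k-m\|^2\le CA_nn^{-2s/(2s+p)}.
\end{equation}
For this $k$, the misclassification probability of the AdaBoost classifier $\operatorname{sign}f_k$ exceeds the Bayes risk by at most $CA_n^{1/2}n^{-s/(2s+p)}$.
\end{theorem}

The rates $n^{-2s/(2s+p)}$ and $n^{-s/(2s+p)}$ are the minimax rates for estimation and classification, already for uniform $X$ \cite{St,Ya}. Neither $s$ nor the effective dimension has to be known.

\begin{corollary}[Adaptation]\label{cor:adapt}
\emph{(i)} Let $|Y|\le M$, and choose $\hat k\le n^2$ to minimize the squared prediction error of $\hat m_k$ on an independent sample of size $n$. Then $\hat m_{\hat k}$ satisfies \eqref{eq:rate} for every $s$ in the range \eqref{eq:range}.

\emph{(ii)} Let $f^*(x)=f^\circ(Ux)$, where $U:[0,1]^p\to[0,1]^d$ is an unknown affine map, $2\le d\le p$ and $f^\circ\in\Sigma(s,M)$. For oblique trees in case (e), Theorem \ref{thm:main} and part (i) hold with $d$ in place of $p$ in $\sigma$ and in the exponents of $k$ and $n$. The same is true for axis-aligned trees in cases (c) and (e) if $U$ selects $d$ coordinates.
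\end{corollary}

\begin{remark}
For $\nu=1$ the range is $s<\sigma/3$, and it approaches $s<\sigma/2$ as $\nu$ decreases. Thus the original AdaBoost is optimal for Lipschitz log-odds when $p\ge6$ in case (a), and up to logarithms when $p\ge4$ in case (c). For smoother targets the theorem can be applied with a smaller $s$. In case (c) with $s\ge p/3$, for example, it gives every exponent below $2/5$, whatever the dimension. We do not know the sharp range for trees. By \cite{KS}, for squared loss and $\nu=1$ an argument valid for all dictionaries cannot raise the fraction $1/3$ beyond about $0.37$.
\end{remark}

Theorem \ref{thm:main} follows from a general bound under two conditions, with parameters $\theta\in(0,1)$, $w\in[1,2]$ and $A\ge1$. Only $A$ may depend on $n$.
\begin{enumerate}
\item[A.1] For every sample and every $t>0$ there is $q_t\in t\conv\D$ with
$$\max_{i\le n}|q_t(X_i)-f^*(X_i)|\le\min\{M,Ct^{-\theta/(1-\theta)}\}.$$
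\item[A.2] There is a nonrandom class $\G$ of functions on $[0,1]^p$ such that, on an event determined by $X_1,\dots,X_{2n}$ of probability at least $1-C/n$, we have $\D\subset\conv\G$ and
$$\int_0^x\sqrt{\ln\N(\epsilon,\conv\G)}\,d\epsilon\le\sqrt A\,x^{1-w/2}\qquad\text{for all }x>0.$$
\end{enumerate}

\begin{proposition}\label{prop:general}
If A.1 and A.2 hold and $\theta<(2-\nu)/(4-\nu)$, then for all $k\ge1$,
$$\E\|\hat m_k-m\|^2\le C\big(k^{-\theta}+Ak^{w/2}/n\big).$$
\end{proposition}

We need two lemmas. In both, A.2 is assumed and $T,\delta>0$ satisfy
\begin{equation}\label{eq:critical}
n\delta^2\ge\max\{A(T/\delta)^w,\ n^{1/3}\}.
\end{equation}
Their constants do not depend on $T$ or $\delta$. Define the noise by $\xi_i=Y_i-m(X_i)$ in regression, and by
$$\xi_i=Y_i\omega_i,\qquad\omega_i=e^{-Y_if^*(X_i)}\in[e^{-M},e^M],$$
in classification. Given the predictors, the $\xi_i$ are independent, centered and uniformly sub-Gaussian. The first lemma is a standard localization argument.

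\begin{lemma}\label{lem:emp}
Fix a Lipschitz function $\phi:\R\to\R$ and $\lambda>0$. With probability at least $1-C/n$, every $u=f-f^*$ with $f\in T\conv\G$ satisfies
\begin{equation}\label{eq:noise}
|\langle\xi,\phi(u)\rangle_n|\le\lambda\|\phi(u)\|_n^2+C\delta^2
\end{equation}
and, if $\phi$ is bounded,
\begin{equation}\label{eq:transfer}
\|\phi(u)\|\le C(\|\phi(u)\|_n+\delta).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the class of the functions $\phi(u)$. On the event in A.2, for $x\ge\delta$,
\begin{equation}\label{eq:int}
\int_0^x\sqrt{\ln\N(\epsilon,\mathcal V)}\,d\epsilon\le C\sqrt A\,T^{w/2}x^{1-w/2}\le C\sqrt n\,\delta x.
\end{equation}
Condition on the predictors. By Dudley's inequality in tail form \cite[Theorem 8.1.6]{Ve}, with probability at least $1-2e^{-y^2}$,
$$\sup\{|\langle\xi,v\rangle_n|:v\in\mathcal V,\ \|v\|_n\le x\}\le C(\delta x+xy/\sqrt n).$$
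Take $x=2^j\delta$ and $y^2=2^jn\delta^2$ for $j=0,1,\dots$. Outside an event of probability $Ce^{-n\delta^2}\le C/n$, all $v\in\mathcal V$ then satisfy $|\langle\xi,v\rangle_n|\le C\delta^{1/2}(\|v\|_n+\delta)^{3/2}$. Young's inequality gives \eqref{eq:noise}.

Now let $|\phi|\le B$, let $\Gamma$ be a large constant, and let $\|\cdot\|_n'$ be the empirical norm on $X_{n+1},\dots,X_{2n}$. Suppose that some $v\in\mathcal V$ has $\|v\|>\Gamma(\|v\|_n+\delta)$. Then $\|v\|^2\ge\Gamma^2/n$, so by Chebyshev's inequality $\|v\|_n'\ge\|v\|/2$ with conditional probability at least $1/2$. It therefore suffices to bound the probability that some $v\in\mathcal V$ has $\|v\|_n'\ge\frac\Gamma2(\|v\|_n+\delta)$.

Condition on the unordered pairs $\{X_i,X_{n+i}\}$. By \eqref{eq:int}, except with probability $C/n$, they determine a $\delta$-net of $\mathcal V$ with at most $e^{Cn\delta^2}$ elements, all bounded by $B$. On the event in question, some net element $v$ has $\|v\|_n'\ge\frac\Gamma8(\|v\|_n+\delta)$. Hence
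$$\|v\|_{2n}^2\ge\Gamma^2\delta^2/128,\qquad(\|v\|_n')^2-\|v\|_n^2\ge\|v\|_{2n}^2.$$
The left side of the second inequality is a Rademacher sum whose squared coefficients add up to at most $2B^2\|v\|_{2n}^2/n$. By Hoeffding's inequality, that inequality has probability at most $\exp\{-n\|v\|_{2n}^2/(4B^2)\}$. For large $\Gamma$, a union bound over the net proves \eqref{eq:transfer}.
\end{proof}

Convexity gives $L'(f)[f-f^*]\ge\Ex(f)$. The next lemma improves the factor $1$ to any $\kappa<2$. For the exponential loss it does so without a bound on $\sup|f|$, which matters because the iterates of AdaBoost have no such bound. Let $\bar z$ denote the truncation of $z$ to $[-K,K]$, where $K=2M+1$.

\begin{lemma}\label{lem:loss}
Fix $\kappa\in[1,2)$. With probability at least $1-C/n$, for all $f,q\in T\conv\G$ with $\max_{i\le n}|q(X_i)-f^*(X_i)|\le M$, and with $u=f-f^*$,
\begin{align}
\Ex(f)&\ge c\|\bar u\|^2-C\delta^2,\label{eq:lower}\\
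L'(f)[f-q]&\ge\kappa\Ex(f)-C\|q-f^*\|_n^2-C\delta^2.\label{eq:slope}
\end{align}
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:emp} to finitely many functions $\phi$, with $\lambda$ small. By \eqref{eq:transfer}, it is enough to prove \eqref{eq:lower} with $\|\bar u\|_n$ in place of $\|\bar u\|$. Put $v=q-f^*$.

In regression, $\Ex(f)=\|u\|_n^2-2\langle\xi,u\rangle_n$ and
$$L'(f)[f-q]-\kappa\Ex(f)=(2-\kappa)\|u\|_n^2-2\langle u,v\rangle_n+2(\kappa-1)\langle\xi,u\rangle_n+2\langle\xi,v\rangle_n.$$
Both claims follow from \eqref{eq:noise} with $\phi(z)=z$ and Young's inequality.

In classification, put $z_i=-Y_iu(X_i)$. Let $\chi$ be a bounded Lipschitz function whose even part satisfies $\chi_e(z)\ge c\bar z^2$. Its odd part satisfies $|\chi_o(z)|\le C|\bar z|$, so \eqref{eq:noise} gives
\begin{equation}\label{eq:chi}
\frac1n\sum_i\omega_i\chi(z_i)=\langle\omega,\chi_e(u)\rangle_n-\langle\xi,\chi_o(u)\rangle_n\ge c\|\bar u\|_n^2-C\delta^2.
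\end{equation}
We have $\Ex(f)=n^{-1}\sum_i\omega_i(e^{z_i}-1)$. The function $\chi(z)=e^{\min(z,K)}-1$ is at most $e^z-1$. Its even part is at least $z^2/2$ for $|z|\le K$, and at least $e^K/2-1>0$ otherwise. Thus \eqref{eq:chi} proves \eqref{eq:lower}.

Next, with $\zeta_i=Y_iv(X_i)\in[-M,M]$,
$$L'(f)[f-q]-\kappa\Ex(f)=\frac1n\sum_i\omega_i\{e^{z_i}(z_i+\zeta_i-\kappa)+\kappa\}.$$
The function $z\mapsto e^z(z+\zeta_i-\kappa)$ decreases up to the point $\kappa-1-\zeta_i\in[-K,K]$ and increases after it. Replacing $z_i$ by $\bar z_i$ can therefore only lower the sum. The expression in braces then becomes
$$\chi(z_i)+\zeta_i(e^{\bar z_i}-1)+\zeta_i,\qquad\text{where now }\chi(z)=\bar ze^{\bar z}-\kappa(e^{\bar z}-1).$$
Since $\cosh z-1\le\frac12z\sinh z$, we have $\chi_e(z)\ge(1-\kappa/2)\bar z^2$. By \eqref{eq:chi}, the sum is at least
$$c\|\bar u\|_n^2-C\delta^2-C\|v\|_n\|\bar u\|_n+\langle\xi,v\rangle_n.$$
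Young's inequality and \eqref{eq:noise} give \eqref{eq:slope}.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{prop:general}.}
Put $a=2\theta/(1-\theta)$. The assumption on $\theta$ says that $a<2-\nu$, so we can fix $\kappa\in[1,2)$ and $\lambda\in(0,1)$ with
\begin{equation}\label{eq:choice}
\Big(1-\frac\nu2\Big)\frac{(1-\lambda)^2}{1+\lambda}\,\kappa\ge a.
\end{equation}
For a large constant $\Lambda\ge1$, set
$$r^2=k^{-\theta}+Ak^{w/2}/n,\qquad\delta^2=\Lambda r^2,\qquad T=\sqrt{\Lambda k}\,\delta.$$
Then $T\ge\Lambda k^{(1-\theta)/2}$. Condition \eqref{eq:critical} holds, because $A(T/\delta)^w\le\Lambda Ak^{w/2}$ and $nr^2\ge n/k+\sqrt k\ge n^{1/3}$. The constants in Parts I--III do not depend on $\Lambda$. Since $|\hat m_k-m|\le2M$, we may assume that $\delta$ is below a small constant; otherwise the claim is trivial.

We work on the event where $\D\subset\conv\G$, the conclusions of Lemma \ref{lem:loss} hold, and $L(0)\le C$. It has probability at least $1-C/n$, the last condition being a consequence of Chebyshev's inequality. Define the length of the path by
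$$t_j=1+\alpha_0+\dots+\alpha_{j-1},$$
so that $f_j\in t_j\conv\D$. Let $l$ be the largest integer in $[0,k]$ such that $t_j\le T/2$ for all $j<l$.

\medskip\textbf{Part I: a single step.} We show that for $j<l$,
\begin{equation}\label{eq:step}
c\rho_j\le\alpha_j\le C\rho_j,\qquad\alpha_j\le\alpha^*,\qquad L(f_j)-L(f_{j+1})\ge\Big(1-\frac\nu2\Big)\alpha_j\rho_j\max\{c,1-C_0\alpha_j^2\},
\end{equation}
where $\alpha^*$ and $C_0$ are constants. For GBT, $\alpha_j=\nu\rho_j/2\le L(0)^{1/2}$, and the decrease of the loss equals $(1-\nu/2)\alpha_j\rho_j$.

For AdaBoost, let $\gamma=1-2\,\mathrm{err}_j=\rho_j/L(f_j)\in[0,1]$. Then
$$L(f_j+xg_j)=L(f_j)(\cosh x-\gamma\sinh x),\qquad L(f_j)\le1.$$
By \eqref{eq:lower}, $L\ge c_0:=e^{-M}/2$ on $T\conv\G$. Put $x_0=\ln(2/c_0)$, which is at most $T/2$ for large $\Lambda$. Taking $x=x_0$ gives $c_0\le c_0/2+(1-\gamma)\sinh x_0$, so $1-\gamma\ge c$. Hence $x^*=\operatorname{artanh}\gamma$ is bounded, and $\alpha_j=\nu x^*\asymp\gamma\asymp\rho_j$. If $\gamma>0$, then
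$$L(f_j)-L(f_{j+1})=\rho_j\int_0^{\nu x^*}\frac{\sinh(x^*-x)}{\sinh x^*}\,dx\ge\Big(1-\frac\nu2\Big)\alpha_j\rho_j\frac{x^*}{\sinh x^*}.$$
This proves \eqref{eq:step}, the case $\gamma=0$ being trivial. For large $\Lambda$ it also follows that $t_l\le T/2+\alpha^*\le T$.

\medskip\textbf{Part II: the training loss along the path.} Comparing the loss with the sum of the step sizes is a device of DeVore and Temlyakov \cite{DT}; see also \cite{Li,MRS}. We use it with a comparison function that changes along the path. For $j\le l$ and $t\in[t_j,T]$, apply \eqref{eq:slope} with $q=q_{\lambda t}$. Since $\|f_j-q\|_\D\le(1+\lambda)t$, inequality \eqref{eq:dual} and A.1 give
\begin{equation}\label{eq:key}
(1+\lambda)t\rho_j\ge\kappa(F_j-C_1t^{-a}),\qquad F_j:=\Ex(f_j)-C_1\delta^2,
\end{equation}
for a constant $C_1$. The sequence $F_0,\dots,F_l$ is nonincreasing, and $F_l\ge-C\delta^2$ by \eqref{eq:lower}. We claim that
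\begin{equation}\label{eq:path}
W_j:=t_j^a\max(F_j,0)\le C\qquad(j\le l).
\end{equation}

Call step $j<l$ \emph{long} if $C_0\alpha_j^2>\lambda$. By \eqref{eq:step}, $\sum_{j<l}\alpha_j^2\le CL(0)$, so the number of long steps is bounded. Every step satisfies $W_{j+1}\le(1+\alpha^*)^aW_j$. If step $j$ is not long and $W_j\ge C_1/\lambda$, then \eqref{eq:step}, \eqref{eq:key} with $t=t_j$, and \eqref{eq:choice} give
$$F_{j+1}\le F_j\Big(1-\frac{a\alpha_j}{t_j}\Big)\le F_j\Big(1+\frac{\alpha_j}{t_j}\Big)^{-a},$$
so $W_{j+1}\le W_j$. Thus, while $W_j$ is above $C_1/\lambda$, it can grow only at long steps, and each time by a bounded factor. As $W_0\le L(0)$, this proves \eqref{eq:path}.

\medskip\textbf{Part III: the length of the path.} We show that $t_l\le C_2\sqrt k\,\delta$. Since $\sqrt k\,\delta\ge k^{(1-\theta)/2}\ge1$, we may assume that $t_l$ exceeds both $4(1+\alpha^*)$ and $k^{(1-\theta)/2}$. Then $t_l^{-a}\le k^{-\theta}\le\delta^2$. Let $i$ be the first index with $t_i\ge t_l/2$, so that $t_i\le3t_l/4$. The Cauchy--Schwarz inequality, \eqref{eq:step} and \eqref{eq:path} give
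$$\Big(\frac{t_l}4\Big)^2\le k\sum_{j=i}^{l-1}\alpha_j^2\le Ck(F_i-F_l)\le Ck(t_l^{-a}+\delta^2)\le Ck\delta^2,$$
as required. Now fix $\Lambda\ge4C_2^2$, large enough also for Part I. Then $t_l\le C_2T/\sqrt\Lambda\le T/2$, and the maximality of $l$ forces $l=k$.

\medskip\textbf{Part IV: the risk.} Since $t_k\le T$, some $j<k$ has $\alpha_j\le T/k$, and hence $\rho_j\le CT/k$. Taking $t=T$ in \eqref{eq:key},
$$F_k\le F_j\le CT^2/k+C_1T^{-a}\le Cr^2.$$
With $u=f_k-f^*$, inequality \eqref{eq:lower} now gives $\|\bar u\|^2\le Cr^2$. In both problems $|\hat m_k-m|\le2|\bar u|$. The excluded event adds at most $C/n\le Cr^2$ to the risk.\hfill$\Box$

\section{Approximation and entropy of tree ensembles}

We verify A.1 with $\theta=s/\sigma$, and A.2 with $w=p/\sigma$.

\subsection{Approximation}

The next lemma uses classical Fourier and ridge representations; compare \cite{Bar,Ca,Ba}. Its bound holds for every position of the sample points.

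\begin{lemma}\label{lem:bern}
Let $h:\R^p\to\R$ have Fourier transform supported in the centered ball of radius $R\ge1$, with $\|h\|_\infty+\|h\|_{L^2(\R^p)}\le1$. Then $\|h\|_\D\le CR^\sigma$ in each of the cases (a)--(e).
\end{lemma}

\begin{proof}
If the indicator $\I_S$ is a tree, then $\|\I_S\|_\D\le1$ for AdaBoost, because $\I_S$ is the average of $1$ and $2\I_S-1$. For GBT, $\|\I_S\|_\D\le\mu_n(S)^{1/2}$, because cuts with an empty side can be removed without changing the values at the sample. Half-spaces, slabs, orthants and boxes need $2$, $3$, $p+1$ and $2p+1$ leaves respectively. As $\|\cdot\|_\D$ is a norm on a subspace of $\R^n$, it obeys the triangle inequality for integrals.

\emph{Oblique trees.} Fourier inversion in polar coordinates gives
$$h(x)=\int_{\mathbb S^{p-1}}h_e(e^\top x)\,de,\qquad h_e(v)=\operatorname{Re}\int_0^R\hat h(ye)\exp(iyv)\,y^{p-1}dy.$$
By Plancherel's theorem, $\|h_e'\|_{L^2(\R)}\le R\|h_e\|_{L^2(\R)}$ and
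\begin{equation}\label{eq:planch}
\int_{\mathbb S^{p-1}}\|h_e\|_{L^2(\R)}^2\,de\le CR^{p-1}.
\end{equation}
Let $\psi$ be a fixed smooth compactly supported function equal to one on $[-\sqrt p,\sqrt p]$. On this interval, $h_e(v)=\int(h_e\psi)'(b)\I(v>b)\,db$. Hence $x\mapsto h_e(e^\top x)$ has $\D$-norm at most $CR\|h_e\|_{L^2(\R)}$. With \eqref{eq:planch}, this gives $\|h\|_\D\le CR^{(p+1)/2}$, which settles (a), (b) and (d).

In case (e), take a smooth partition of unity $\{\psi_I\}$ on $\R$, supported on intervals $I$ of length $2/R$ with bounded overlap, such that $|\psi_I'|\le CR$. Then
$$h_e(v)=\sum_I\int_I(h_e\psi_I)'(b)\,\I(v\in I,\ v>b)\,db.$$
This represents $h_e(e^\top x)$ by slabs, so its $\D$-norm is at most
$$C\sum_I\mu_n(e^\top x\in I)^{1/2}R^{-1/2}\big(R\|h_e\|_{L^2(I)}+\|h_e'\|_{L^2(I)}\big)\le CR^{1/2}\|h_e\|_{L^2(\R)},$$
by the Cauchy--Schwarz inequality. With \eqref{eq:planch}, we get $\|h\|_\D\le CR^{p/2}$.

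\emph{Axis-aligned trees.} By Bernstein's inequality, the derivatives of $h$ of order $j$ are bounded by $R^j$. If $\psi$ is smooth and supported in a cube $Q$, then
$$(h\psi)(x)=\int_Q\partial_1\cdots\partial_p(h\psi)(b)\,\I(x>b)\,db,$$
where $x>b$ is meant coordinatewise. A fixed $\psi$ equal to one on $[0,1]^p$ gives the bound $CR^p$ in case (c). In case (e), use the products of the functions $\psi_I$. They are supported in cubes $Q$ of side $2/R$, and at most $CR^p$ of these meet $[0,1]^p$. For each of them the integrand may be multiplied by $\I(x\in Q)$, and $\int_Q|\partial_1\cdots\partial_p(h\psi)|\le C$. Hence $\|h\|_\D\le C\sum_Q\mu_n(Q)^{1/2}\le CR^{p/2}$.
\end{proof}

A function $f^*\in\Sigma(s,M)$ has a compactly supported extension to $\R^p$ with H\"older norm at most $C$. The Littlewood--Paley decomposition \cite{Tr} writes the extension as $\sum_{j\ge0}h^{(j)}$, where $h^{(j)}$ has spectrum in the ball of radius $2^{j+1}$ and $\|h^{(j)}\|_\infty+\|h^{(j)}\|_{L^2(\R^p)}\le C2^{-js}$. For $R\ge1$, let $f^{(R)}$ be the sum of the terms with $2^j\le R$. Lemma \ref{lem:bern} gives
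\begin{equation}\label{eq:approx}
\|f^{(R)}-f^*\|_\infty\le CR^{-s},\qquad\|f^{(R)}\|_\D\le C\sum_{2^j\le R}2^{j(\sigma-s)}.
\end{equation}
For $s<\sigma$, the second bound is at most $CR^{\sigma-s}$. Choose $R$ to make this equal to $t$, and use $q_t=0$ if $R<1$ or if the error bound exceeds $M$. This proves A.1 with $\theta=s/\sigma$, since $\theta/(1-\theta)=s/(\sigma-s)$.

\subsection{Entropy}

In this subsection, functions are identified with their values at $X_1,\dots,X_{2n}$ whenever distances are computed.

\begin{lemma}\label{lem:width}
Suppose that the elements of $\G$ have $\|g\|_{2n}\lesssim1$ and are multiples of at most $n^C$ vectors. Let $\beta\in[0,1]$, and suppose that for each integer $N\ge1$ there is a subspace $V_N$ with
\begin{equation}\label{eq:width}
\dim V_N\lesssim N,\qquad\sup_{g\in\G}\inf_{v\in V_N}\|g-v\|_{2n}^2\lesssim N^{-\beta}.
\end{equation}
Then the entropy bound in A.2 holds with $w=2/(1+\beta)$ and $A\lesssim1$.
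\end{lemma}

\begin{proof}
By passing to the closure and keeping the longest multiple of each vector, we may assume that $\G$ has at most $n^C$ elements. Let $B$, with $1\le B\lesssim1$, bound their norms. Split each element into its projection on $V_N$ and a remainder. The hull of the projections lies in a ball of $V_N$, which we cover by a volume argument. For the remainders we use Maurey's sampling argument: a point in the hull of vectors of norm at most $\tau$ lies within $\tau/\sqrt j$ of an average of $j$ of them or their negatives. For $1/n\le\epsilon\le B$, the choice $N=\lceil\epsilon^{-w}\rceil$ gives
$$\ln\N(\epsilon,\conv\G)\lesssim N+N^{-\beta}\epsilon^{-2}\lesssim\epsilon^{-w}.$$
The entropy vanishes for $\epsilon>B$. For $\epsilon<1/n$ it is at most $2n\ln(3B/\epsilon)\lesssim\epsilon^{-1}$. Integration completes the proof; when $w=2$ it contributes a further logarithmic factor.
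\end{proof}

\begin{lemma}\label{lem:entropy}
Condition A.2 holds with $w=p/\sigma$ and $A\le CA_n$ in each of the cases (a)--(e). In case (d), \eqref{eq:width} holds on the same event with $\beta=1/p$.
\end{lemma}

\begin{proof}
For AdaBoost take $\G=\D$, which has at most $n^C$ distinct restrictions to $2n$ points.

\emph{Case (a).} Half-spaces cut at most $Cj^p$ subsets from any $j$ points. Haussler's packing lemma, in the form of \cite[Lemma 5.14]{Ma2}, therefore gives $\N(\epsilon,\G)\le C\epsilon^{-2p}$ for $\epsilon<1$. For a class bounded by one, a bound $C\epsilon^{-V}$ on the covering numbers implies $\ln\N(\epsilon,\conv\G)\le C'\epsilon^{-2V/(V+2)}$, where $C'$ depends only on $C$ and $V$ \cite[Theorem 2.6.9]{VW2}. This gives $w=2p/(p+1)<2$ and $A=C$.

\emph{Case (b).} For $N>n$ take $V_N=\R^{2n}$. For $N\le n$, the partition theorem of Matou\v sek \cite{Ma1} splits the points into at most $CN$ groups of size at most $Cn/N$, such that any hyperplane separates at most $CN^{1-1/p}$ groups. Degenerate configurations are included, since a small perturbation preserves every linear dichotomy. Let $V_N$ be spanned by the indicators of the groups. A tree is constant on each group that none of its $J-1$ hyperplanes separates. Hence \eqref{eq:width} holds with $\beta=1/p$.

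\emph{Case (c).} Rank the points in each coordinate, breaking ties arbitrarily. A \emph{dyadic box} is the set of points whose ranks lie in $p$ given dyadic intervals. Every point lies in at most $C\ln^pn$ dyadic boxes, so at most $CN\ln^pn$ of them have $\mu_{2n}$-measure at least $1/N$. Let $V_N$ be spanned by the indicators of these. Every leaf is a disjoint union of at most $C\ln^pn$ dyadic boxes. Discarding those of measure below $1/N$ gives \eqref{eq:width} with $\beta=1$.

\emph{Case (e).} Put $W_z=\{x:\prod_j\min(x_j,1-x_j)\le z\}$. The sets $W_z$ and the intersections of at most $J$ half-spaces form a VC class. By the relative deviation inequalities \cite[Theorem 5.1]{BBL}, with probability at least $1-C/n$, all sets $S$ in this class satisfy
\begin{equation}\label{eq:vc}
\mu(S)\le2\mu_n(S)+\frac{C\ln n}n,\qquad\mu_{2n}(S)\le2\mu(S)+\frac{C\ln n}n.
\end{equation}
Let $\G$ consist of the functions
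$$C_3\Big(\frac{\ln n}{\mu(S)+1/n}\Big)^{1/2}\I_S,$$
where $S$ ranges over the possible leaves. An element of $\D$ has the form $\sum_jc_j\mu_n(S_j)^{-1/2}\I_{S_j}$, with $\sum|c_j|\le\sqrt J$ and $\mu_n(S_j)\ge1/n$. The first inequality in \eqref{eq:vc} thus gives $\D\subset\conv\G$ for large $C_3$. The second gives $\|g\|_{2n}\lesssim1$ on $\G$. Lemma \ref{lem:width} applies with $V_N=\{0\}$ and $\beta=0$.

\emph{Case (d).} Use the same construction of $\G$; the leaves are now half-spaces intersected with the cube. Put $\eta=N^{-1/p}$. Cut $[0,1]$ at the points $\frac12(1+\eta)^{-i}$, $i=0,1,\dots$, as far as the first one below $1/n$, and at their reflections about $\frac12$. The product grid has $\lesssim N$ cells. Let $W=W_z$ with $z=M/(n\eta)$. It contains all cells that touch the boundary of the cube. Also $\mu(W)\le Cz\ln^{p-1}n$, so by \eqref{eq:vc} it contains $\lesssim1/\eta\le N$ of the points. Let $V_N$ be spanned by the indicators of the cells and of the individual points in $W$.

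After reflecting coordinates, a leaf is $S=\{x\in[0,1]^p:e^\top x\le b\}$ with $e\ge0$, or the same set with strict inequality. If $x\in S$, then $S$ contains the box $[0,x]$, so $\prod_jx_j\le M\mu(S)$. Hence $\mu(S)\le1/(n\eta)$ implies $S\subset W$ and $\I_S\in V_N$.

Suppose that $\mu(S)>1/(n\eta)$. Two points $x,y$ of a cell that does not touch the boundary satisfy $y\le(1+\eta)x$ coordinatewise. If such a cell meets both $S$ and its complement, it therefore lies in the slab
$$S'=\{x\in[0,1]^p:b/(1+\eta)\le e^\top x\le(1+\eta)b\}.$$
The volume $v(b)$ of $S$ satisfies $v(tb)\le t^pv(b)$ for $t\ge1$, by scaling. So $\mu(S')\le C\eta\mu(S)$, and \eqref{eq:vc} gives $\mu_{2n}(S')\lesssim\eta\mu(S)$. Some $\{0,1\}$-valued element of $V_N$ agrees with $\I_S$ at all points outside $S'$. This proves \eqref{eq:width} with $\beta=1/p$.

In cases (b)--(e), $2/(1+\beta)=p/\sigma$, so Lemma \ref{lem:width} completes the proof.
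\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}.} Apply Proposition \ref{prop:general} with $\theta=s/\sigma$ and $w=p/\sigma$, using \eqref{eq:approx} and Lemma \ref{lem:entropy}. The excess misclassification probability equals $\E\{|m(X)|\I(\operatorname{sign}f_k(X)\ne\operatorname{sign}m(X))\}$, which is at most $\E|\hat m_k(X)-m(X)|$.\hfill$\Box$

\medskip\noindent\textbf{Proof of Corollary \ref{cor:adapt}.} For bounded responses and estimators, the hold-out inequality \cite[Theorem 7.1]{GKKW} gives
$$\E\|\hat m_{\hat k}-m\|^2\le2\min_{k\le n^2}\E\|\hat m_k-m\|^2+\frac{C\ln n}n.$$
Since $2\sigma/(2s+p)<2$, part (i) follows. For (ii), apply \eqref{eq:approx} to $f^\circ$ in dimension $d$, at the points $UX_i$. A tree composed with $U$ is a tree of the same type, so A.1 holds with $\sigma$ computed in dimension $d$. Condition A.2 is unchanged, and $w=d/\sigma$ because $w=1$ in case (c) and $w=2$ in case (e).\hfill$\Box$

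\begin{remark}\label{rem:greedy}
The optimality of $g_j$ enters only through \eqref{eq:key}. This has two consequences. First, in case (b) the function $q_t$ is a combination of stumps, so $g_j$ need only compete with the stumps and with $\pm g_0,\dots,\pm g_{j-1}$. Case (b) thus holds for any method of growing oblique trees, provided that the grown tree is replaced by the best of these candidates whenever that has smaller weighted error. Second, suppose that each $-L'(f_j)[g_j]$ is at least a fixed fraction $\gamma_0$ of the maximum, and that $\alpha_j$ is still $\nu$ times the line-search step. The same proof gives Theorem \ref{thm:main} for $s/\sigma<\gamma_0(2-\nu)/\{2+\gamma_0(2-\nu)\}$.
\end{remark}

\section{Minimax rate of ODBT and comparison with a single ODT}

\subsection{Boosting with refitting}

We recall ODBT with two leaves \cite[Section 5]{ZLX}. At each step a random subset of the predictors is drawn, whose size is uniform on $\{1,\dots,p\}$. The best oblique stump in these predictors is fitted to the residuals, and $Y$ is projected on the span of all stumps found so far. After $k$ steps the fit $f_k$ is truncated at a level of order $\ln n$. The estimator $\hat m_k^{\rm ODBT}$ averages any number of independent runs. Let $\mathcal B$ be the class of sums $\sum_ja_j\I_{H_j}$ of half-space indicators with $\sum_j|a_j|\le1$.

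\begin{theorem}[Minimax rate of ODBT]\label{thm:odbt}
Consider regression, and let $X$ have a density with values in $[1/M,M]$.

\emph{(i)} If $m\in\mathcal B$ and $k\asymp n^{p/(2p+1)}$, then $\E\|\hat m_k^{\rm ODBT}-m\|^2\lesssim n^{-(p+1)/(2p+1)}$.

\emph{(ii)} If $m\in\Sigma(s,M)$ with $s\le(p+1)/2$ and $k\asymp n^{p/(2s+p)}$, then $\E\|\hat m_k^{\rm ODBT}-m\|^2\lesssim n^{-2s/(2s+p)}$.
\end{theorem}

Part (i) matches the lower bound in \cite[Theorem 5.4]{ZLX}. Siegel and Xu \cite{SX} discovered that refitting converges faster on compact dictionaries, and the volume argument below follows Li and Siegel \cite{LS}. The additional ingredient is case (d) of Lemma \ref{lem:entropy}, which handles the normalization of small leaves in the CART criterion.

\begin{proof}
By Jensen's inequality it suffices to treat one run. For $k\le n$, Lemma 3.4 of \cite{ZLX}, due to \cite{BCK}, and the covering bound in Section 5 of \cite{ZLX} show that the risk of one run is at most
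\begin{equation}\label{eq:zlx}
2\E\{L(f_k)-L(m)\}+Ck\ln^4n/n.
\end{equation}
Let $\D$ be the dictionary of case (d). Call a step \emph{full} if all predictors are drawn. The number $k'$ of full steps is at least $k/(2p)$, except with probability $e^{-ck}\le C/n$. We work on this event and on that of Lemma \ref{lem:entropy}. Since $L(f_k)\le\|Y\|_n^2$ and $Y$ is sub-Gaussian, the complement contributes $\lesssim1/n$ to the expected training loss.

Fix a nonrandom $q$ with $\|q\|_\D\le B$, and put $G_j=L(f_j)-L(q)$. We claim that
\begin{equation}\label{eq:oga}
G_k\lesssim B^2k^{-1-1/p}.
\end{equation}
The sequence $G_j$ is nonincreasing, and we may assume that $G_k>0$. The residual $r_j=Y-f_j$ is orthogonal to all earlier stumps. At a full step, the normalized stump $g_j$ maximizes $\langle r_j,g\rangle_n$ over $\D$. Hence
$$L(f_j)=\langle r_j,q\rangle_n+\langle r_j,Y-q\rangle_n\le B\langle r_j,g_j\rangle_n+\tfrac12\{L(f_j)+L(q)\},$$
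that is, $\langle r_j,g_j\rangle_n\ge G_j/(2B)$. Let $d_j\in(0,1]$ be the distance from $g_j$ to the span of the stumps from earlier full steps. Its distance to the span of all earlier stumps is no larger, so refitting gives $G_{j+1}\le G_j-G_j^2/(4B^2d_j^2)$. Summing the increments of $1/G_j$ over the full steps,
$$\frac1{G_k}\ge\frac1{4B^2}\sum_jd_j^{-2}\ge\frac{k'}{4B^2}\Big(\prod_jd_j^2\Big)^{-1/k'}.$$

The product is the Gram determinant of these $k'$ unit vectors. By \eqref{eq:width}, they lie within $\tau$ of a subspace of dimension $D\le k'/\ln n$, for some $\tau$ with $1/n\le\tau^2\lesssim k^{-1/p}$. (For bounded $n$, \eqref{eq:oga} already follows from $d_j\le1$.) The $D$ largest eigenvalues of the Gram matrix sum to at most $k'$, and the others to at most $k'\tau^2$. Therefore
$$\prod_jd_j^2\le\Big(\frac{k'}D\Big)^D\Big(\frac{k'\tau^2}{k'-D}\Big)^{k'-D}\le2^{k'}\tau^{2(k'-D)}\le(2e\tau^2)^{k'},$$
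which proves \eqref{eq:oga}.

Since $\E\{L(q)-L(m)\}=\|q-m\|^2$, the bound \eqref{eq:zlx} is $\lesssim\|q-m\|^2+B^2k^{-1-1/p}+k/n$. For (i), take $q=m$ and $B=1$. For (ii), take $q=f^{(R)}$ from \eqref{eq:approx} with $R=k^{1/p}$, so that $B\lesssim R^{(p+1)/2-s}$.
\end{proof}

\subsection{A lower bound for a single tree}

The leaves of an ODT are convex, and there are at most $n$ of them. The following elementary bound, of a type studied more sharply by Davydov \cite{Da}, therefore applies to every rule for splitting, pruning and assigning leaf values.

\begin{proposition}
Let $X$ be uniform and $m(x)=|x|^2$. If $g$ is constant on each of at most $n$ convex sets that partition $[0,1]^p$, then $\|g-m\|^2\ge cn^{-4/p}$.
\end{proposition}

\begin{proof}
Let $S$ be one of the sets, with volume $v>0$, and put $\phi=m-g$. Let $Z,Z'$ be independent and uniform on $S$. Their midpoint $Z''$ lies in $S$ and has density at most $2^p/v$. Since
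$$\phi(Z)+\phi(Z')-2\phi(Z'')=|Z-Z'|^2/2,$$
we get $v^{-1}\int_S\phi^2\ge c\,\E|Z-Z'|^4$. A ball of radius $cv^{1/p}$ contains at most half of $S$, so $\E|Z-Z'|^4\ge cv^{4/p}$. Summing over the sets and using Jensen's inequality gives $\|g-m\|^2\ge c\sum v^{1+4/p}\ge cn^{-4/p}$.
\end{proof}

For this regression function, case (d) of Theorem \ref{thm:main} applies with any $s<(p+1)/6$ and any learning rate. GBT with oblique stumps thus has risk $O(n^{-\vartheta})$ for every $\vartheta<(p+1)/(4p+1)$, and this limit exceeds $1/4$. For $p\ge16$ it is polynomially faster than every single ODT. This confirms the comparison suggested in \cite{ZLX}, even without refitting.

\end{document}
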